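# A short proof of the black-box theorem for online covering with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabal Ameli, Sanità and Venzin proved that a $\rho(k)$-competitive online covering algorithm, where $k$ is the number of requests, can be made $O(\rho(\eta))$-competitive given a predicted request set with error $\eta$. We prove this by one doubling argument. With budget $B$, cover as many predicted requests as possible, pass the uncovered arrivals to the online algorithm, and double $B$ when that algorithm would overspend. Once $B\ge\rho(\eta)\,\mathrm{OPT}$, it receives at most $\eta$ requests and cannot overspend. The argument also gives the polynomial-time version of the theorem, handles randomized algorithms, and yields explicit constants.

## 1. The theorem and its history

### Setting

A *solution* is a set $S$ of resources with nonnegative weights, and $c(S)$ is its total weight. Each request is *covered* by certain solutions, and adding resources never uncovers a request. Write $\mathrm{opt}(Y)$ for the minimum cost of covering all requests in $Y$, and $\mathrm{opt}_i(Y)$ for the minimum cost of covering at least $i$ of them.

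The requests of a set $X$ arrive one at a time. Each must be covered on arrival, and purchases are irrevocable. A predicted request set $P$ is given in advance. Put
$$k=|X|,\qquad \mathrm{OPT}=\mathrm{opt}(X),\qquad \eta=\min\{k,\ |X\triangle P|\}.$$

Let $A$ be an online algorithm that uses no prediction and has competitive ratio $\rho\ge1$. That is, its cost $A(Y)$ satisfies
$$A(Y)\le\rho(n)\,\mathrm{opt}(Y)\quad\text{for every sequence $Y$ of at most $n$ requests.}$$
If $A$ is randomized, this holds in expectation for each fixed $Y$. The ratio may also depend on the underlying instance, such as the graph or set system, which we never modify.

**Theorem 1 (existence).** There is an online algorithm of cost at most $8\rho(\eta)\,\mathrm{OPT}$. If $A$ is randomized, the bound holds in expectation with $20$ in place of $8$.

For $\alpha,\gamma\ge1$, an *$(\alpha,\gamma)$-oracle* takes a request set $R$ and an integer $1\le h\le|R|$. It returns a solution of cost at most $\alpha\,\mathrm{opt}_h(R)$ that covers at least $h/\gamma$ requests of $R$. A problem with a polynomial-time oracle is called *efficiently $(\alpha,\gamma)$-decomposable* in [1, Definition 1]. Define
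$$g(t)=\alpha\Bigl(1+\frac{\log t}{\log\frac{\gamma}{\gamma-1}}\Bigr)\ \text{ if }\gamma>1,\qquad g(t)=\alpha\ \text{ if }\gamma=1.$$
For statements about running time we assume, as usual, that weights are rational and that coverage can be tested in polynomial time.

**Theorem 2 (efficiency).** If $A$ and an $(\alpha,\gamma)$-oracle run in polynomial time, there is a polynomial-time online algorithm of cost at most $8\max\{\rho(\eta),g(k)\}\,\mathrm{OPT}$. If $A$ is randomized, the bound holds in expectation with $20$ in place of $8$.

In particular, the ratio is $O(\alpha)\rho(\eta)+O\bigl(\alpha\log k/\log\frac{\gamma}{\gamma-1}\bigr)$, and it is $O(\alpha\rho(\eta))$ when $\gamma=1$.

### Previous work

With unspecified constants, these are the main theorems of Jabal Ameli, Sanità and Venzin [1, Theorems 1, 2 and 4]. Their proof, which uses a layered decomposition of $P$, is the only one I know in this generality.

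Earlier, Xu and Moseley [3] obtained the ratio $O(\log\eta)$ for Steiner tree. Azar, Panigrahi and Touitou [2] gave a general framework, with a finer error measure for metric problems. It requires $A$ to be *subset-competitive*: within any run, $A$ must spend only $O(\rho(n))\,\mathrm{OPT}$ on any $n$ of the requests. The authors of [1] remove this requirement by means of what they call a "more involved decomposition".

### What is new

The contribution is the proof, which shows that neither the decomposition nor subset-competitiveness is needed.

The outline of our algorithm comes from [2]: double a budget, cover as much of the prediction as the budget allows, and restart $A$. We make two changes.

1. Requests covered by the offline purchase are withheld from $A$. We can then apply its ordinary competitive ratio to a short sequence.
2. A response of $A$ that would exceed the budget is discarded. We therefore never need to bound the cost of a single step.

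The second change is a familiar guess-and-double device, used recently in [4] for a different purpose. The repeated use of the oracle in Section 3 is the standard greedy argument, which also appears as [1, Lemma 1]. We prove it here and use no external result.

## 2. The algorithm and its analysis

The algorithm takes a starting budget $b>0$ and a *menu*, which is a family of solutions containing $\emptyset$. It runs in phases with budgets $B=b,2b,4b,\dots$

> **Phase with budget $B$.**
>
> 1. Among the menu solutions of cost at most $B$, buy one, $T$, that covers the most requests of $P$.
> 2. Start a fresh copy of $A$. Pass it each arriving request that $T$ does not cover, and buy what it proposes as long as the copy's total cost stays at most $B$.
> 3. If a proposal would take that total above $B$, do not buy it. End the phase, and treat the current request as the first arrival of the next phase.

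The algorithm does not need to know $\rho$, $\eta$, $k$ or $\mathrm{OPT}$. The following lemma holds whether it is started at the first request of $X$ or at a later one.

**Lemma.** Suppose some menu solution $T^*$ leaves at most $u$ requests of $P$ uncovered. Let $n=\min\{k,\ u+|X\setminus P|\}$, and let
$$M\ge\max\{b,\ c(T^*),\ \rho(n)\,\mathrm{OPT}\}.$$
Then the algorithm pays at most $8M$. If $A$ is randomized, it pays at most $20M$ in expectation.

For $u=|P\setminus X|$, the number $n$ is exactly $\eta$.

*Proof.* Consider a phase with $B\ge M$. Since $T^*$ is affordable, the purchased solution $T$ also leaves at most $u$ requests of $P$ uncovered. Hence it leaves at most $n$ requests of $X$ uncovered. Let $Y$ be the sequence of requests not covered by $T$, from the start of the phase to the end of the input. Then $|Y|\le n$ and $Y\subseteq X$, so
$$A(Y)\le\rho(n)\,\mathrm{OPT}\le M\le B. \tag{1}$$
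Thus step 3 never occurs in this phase.

Let $B^*$ be the first of $b,2b,4b,\dots$ that is at least $M$. Since $b\le M$, we have $B^*<2M$. A phase with budget $B$ costs at most $2B$, so the phases with budgets up to $B^*$ cost at most
$$2(b+2b+\dots+B^*)<4B^*<8M.$$
This proves the deterministic case.

If $A$ is randomized, give each copy fresh random bits. Conditioned on the history before a phase with $B\ge M$, the sequence $Y$ is fixed, so (1) holds in expectation. Step 3 occurs only if $A(Y)>B$, which has probability at most $M/B$ by Markov's inequality. So for $i\ge1$, the phase with budget $2^iB^*$ is reached with probability at most
$$\prod_{l=0}^{i-1}\frac{M}{2^lB^*}\le\frac{M}{B^*}\,2^{-i(i-1)/2}.$$
There are therefore finitely many phases almost surely. Those with budgets above $B^*$ have total expected cost at most
$$2M\sum_{i\ge1}2^{\,i-i(i-1)/2}=2M\bigl(2+2+1+\tfrac14+\tfrac1{32}+\cdots\bigr)<12M.\qquad\square$$

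## 3. Proofs of the theorems

**Proof of Theorem 1.** As long as the arriving requests can be covered at zero cost, cover them that way. At the first request $x$ that cannot, start the algorithm with $b=\mathrm{opt}(\{x\})\le\mathrm{OPT}$ and with all solutions on the menu.

An optimal solution for $X$ costs $\mathrm{OPT}$ and leaves at most $|P\setminus X|$ requests of $P$ uncovered. Apply the Lemma with this solution as $T^*$ and with $M=\rho(\eta)\,\mathrm{OPT}$. $\square$

**Proof of Theorem 2.** We use a menu $T_0=\emptyset,T_1,\dots,T_{|P|}$ in which $T_i$ covers at least $i$ requests of $P$. To build $T_i$, start from $\emptyset$. While the current solution covers only $i-h$ requests of $P$ for some $h\ge1$, let $R$ be the uncovered part of $P$ and add the oracle's answer for $(R,h)$.

Any solution that covers $i$ requests of $P$ covers at least $h$ requests of $R$. So each answer costs at most $\alpha\,\mathrm{opt}_i(P)$. Each answer also reduces $h$ to at most $(1-1/\gamma)h$, so there are at most $g(i)/\alpha$ calls. Hence
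$$c(T_i)\le g(i)\,\mathrm{opt}_i(P)\qquad(1\le i\le|P|).$$

Take $T^*=T_m$ with $m=|X\cap P|$. It leaves at most $|P|-m=|P\setminus X|$ requests of $P$ uncovered. It costs at most $g(k)\,\mathrm{OPT}$, because $m\le k$ and $\mathrm{opt}_m(P)\le\mathrm{OPT}$.

To choose $b$, cover each arriving request $x$ with the oracle's answer for $(\{x\},1)$ as long as that answer is free. At the first answer that is not free, start the algorithm with its cost as $b$. Then $b\le\alpha\,\mathrm{OPT}\le g(k)\,\mathrm{OPT}$, and the Lemma applies with $M=\max\{\rho(\eta),g(k)\}\,\mathrm{OPT}$.

Building the menu takes at most $|P|^2$ oracle calls. The budget doubles only when it is below the cost of a solution computed by $A$. Such costs and $b$ have polynomial bit length, so every run has polynomially many phases. $\square$

## 4. Comparison with the original proof

The proof in [1] begins with the same repeated use of the oracle. It then needs the following steps, all of which the Lemma replaces.

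- It builds a family of candidate solutions for each layer and repairs the family until five conditions hold.
- It selects layers by a two-case rule and verifies four properties of the resulting decomposition.
- It runs separate copies of $A$ on predicted and unpredicted requests, and carries excess spending from layer to layer.
- It modifies $A$ to control the cost of a single step.
- It bounds the cost of each layer by a case analysis that uses $\rho(2n)=O(\rho(n))$.
- It treats separately the inputs in which fewer than half of the predicted requests arrive.

## Appendix. If only a decomposition is supplied

The wording of [1, Theorem 2] assumes that an "$(\alpha,\gamma)$-decomposition" can be computed in polynomial time. That paper always obtains the decomposition from an oracle, which is the hypothesis of our Theorem 2. For completeness, we show that the Lemma also gives the ratio $O(\rho(\eta)+g(k))$ when only a procedure for computing decompositions is available. Nothing above depends on this appendix.

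A decomposition is a partition $P=P_1\sqcup\dots\sqcup P_r$ together with solutions $S_i$ covering $P_i$. Put $s_i=c(S_i)$, $R_i=P\setminus(P_1\cup\dots\cup P_i)$ and $G=g(|P|)$. We need three of its defining properties.

- **(B)** For $1<i<r$: if $s_i<2s_{i-1}$, then $s_{i+1}>8s_{i-1}$.
- **(C)** For $i>1$: if $s_i>10s_{i-1}$, then $s_i\le G\,\mathrm{opt}_{\lceil|R_{i-1}|/2\rceil}(R_{i-1})$.
- **(D)** $s_1\le G\,\mathrm{opt}_{\lceil|P|/2\rceil}(P)$, and $s_i\le G\,\mathrm{opt}_{|P_i|}(R_{i-1})$ for $i>1$.

Use the menu $U_j=S_1\cup\dots\cup S_j$ for $0\le j\le r$. Let $d=|P\setminus X|$, and let $j$ be the least index with $|R_j|\le2d$. We claim that $c(U_j)\le80\,g(k)\,\mathrm{OPT}$. This is trivial for $j=0$, so assume $j\ge1$.

For $1\le i\le j$, at least $|R_{i-1}|-d$ requests of $R_{i-1}$ belong to $X$. This number exceeds $|R_{i-1}|/2$, and for $i<j$ it is also at least $|R_{i-1}|-|R_i|=|P_i|$. So (D) gives $s_i\le G\,\mathrm{OPT}$ if $i=1$ or $i<j$. Together with (C), this gives $s_i\le10\,G\,\mathrm{OPT}$ for all $i\le j$.

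By (B), $s_i\le\frac12\max\{s_{i+1},s_{i+2}\}$ for $i\le j-2$. Downward induction gives
$$s_i\le2^{-\lfloor(j-i)/2\rfloor}\cdot10\,G\,\mathrm{OPT},$$
and summing gives $c(U_j)\le40\,G\,\mathrm{OPT}$. Finally, $|P|>2d$ implies $k\ge|P|-d>|P|/2$. Hence $|P|\le2k-1\le k^2$ and $G\le2g(k)$, which proves the claim.

Choose $b$ as in the proof of Theorem 2, using the decomposition of $\{x\}$, which costs at most $\alpha\,\mathrm{opt}(\{x\})$ by (D). Replace $A$ by the algorithm that deals its requests alternately to two copies of $A$. This algorithm has ratio at most $2\rho(\eta)$ on sequences of at most $2\eta$ requests. Now apply the Lemma with $T^*=U_j$ and $u=2d$. Here $n\le2\eta$, so we may take $M=\max\{2\rho(\eta),\,80\,g(k)\}\,\mathrm{OPT}$. $\square$
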